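\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\baselineskip=18 pt
\begin{center}
{\large\bf Exact vacuum cosmic time machines with a naked singularity and an
asymptotically flat exterior arbitrarily close to Kerr}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct axially symmetric, analytic vacuum spacetimes in which closed
timelike curves (CTCs) appear to the future of a complete, regular initial
hypersurface with topology $\mathbb R^3$. The chronology horizon is of Misner
type. Beyond it lies a region which contains a naked curvature singularity and
is asymptotically flat in all directions, with no NUT charge and no conical
defect. A CTC passes through any two points of this region. The mass, the
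angular momentum and any finite number of higher multipole moments can be
prescribed, and the exterior of every subextremal Kerr black hole is a smooth
limit of these metrics. The metric functions are rational in spheroidal
coordinates.
\end{abstract}

\section{Introduction}

Penrose's cosmic censorship hypothesis \cite{Pen} remains open, and much work
has gone into telling naked singularities from black holes by lensing and by
orbital motion \cite{Vir,Gair}. Clarke and de Felice related naked singularities
to the failure of causality \cite{Fel}. This led to the notion of a cosmic time
machine, an asymptotically flat spacetime whose closed causal curves reach the
asymptotic region.

Sarma, Ahmed and Patgiri \cite{SAP} proposed a vacuum candidate. It has a naked
singularity, and its CTCs develop from a spacelike hypersurface as in Misner
space. It is asymptotically flat only in a weak sense, however. The Kretschmann
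scalar $12\,\mathrm{csch}^6r$ decays with the cylindrical radius $r$, but not in
the direction parallel to the axis. Moreover, the entire axis is singular, and
the initial hypersurface reaches it at a finite distance. Variants with matter
or a cosmological constant have followed \cite{Var}.

Other known spacetimes have some of the desired features. The Kerr metric has
CTCs beyond its inner horizon \cite{Car}, but the asymptotic region there has
negative mass. That horizon contains no closed null geodesic, and Ori does not
count it as a time machine \cite{Ori2}. Taub--NUT space has a horizon with closed
generators \cite{Mis}, but its NUT charge rules out asymptotic flatness. The
Tomimatsu--Sato and Manko--Novikov metrics are asymptotically flat and have naked
CTCs \cite{KH,Gair}, which are not known to emerge from such a horizon. Ori's
models \cite{Ori1,Ori2} start from regular, asymptotically flat data. They
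contain matter whose evolution is not known, so it is undecided whether their
CTCs can be seen from infinity. Xavier \cite{Xav} has recently given another
vacuum core, leaving aside its matching to an exterior.

In this paper we obtain a family of analytic, time-oriented vacuum spacetimes
$\M=\M_-\cup\mathcal H\cup\M_+$ with the following properties.
\begin{enumerate}
\item[(i)] $\M$ is axially symmetric with a regular axis.
\item[(ii)] $\M_+$ has a stationary end in which the metric is Minkowskian up to
$O(1/R)$ in all directions.
\item[(iii)] There is a scalar curvature singularity from which light escapes to
infinity.
\item[(iv)] $\M_-$ is the domain of dependence of a complete spacelike
hypersurface $S\cong\mathbb R^3$. Its Cauchy horizon $\mathcal H$ is ruled by
closed null geodesics, each of which lies on the boundary of the development of a
compact part of $S$.
\item[(v)] Any two points of $\M_+$ lie on a common CTC.
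\item[(vi)] Within the family, any finite number of Geroch--Hansen multipole
moments can be prescribed. Every subextremal Kerr exterior, including
Schwarzschild, is a limit of the family in $C^\infty$ on compact sets.
\end{enumerate}
To our knowledge these are the first exact vacuum solutions in which CTCs emerge
from a horizon with closed generators and reach an asymptotically flat infinity.

Locally the metrics are confluent cases of the multi-soliton solutions of
Neugebauer and Kramer \cite{Neu}, labelled by axis data as in \cite{MR}. Section 4
uses the action of the Geroch group on axis data and a Riemann--Hilbert problem,
ideas due to Hauser and Ernst \cite{HE}; see also \cite{Xan} for the generation
of multipole moments. What is new is the choice of data that makes the
\emph{axial} Killing vector generate the horizon, and the global structure that
results. As in \cite{SAP}, the initial hypersurface is cylindrically symmetric,
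so it is not itself asymptotically flat. The region $\M_+$ is reached by analytic
continuation across $\mathcal H$. We make no claim about stability or about a
violation of cosmic censorship.

\section{A family of spacetimes with a naked singularity}

The line element is
\begin{equation}
ds^2=-f\,dt^2+2w\,dt\,d\phi+L\,d\phi^2
+\Omega\left(\frac{dx^2}{x^2-1}+\frac{dy^2}{1-y^2}\right),
\label{g}
\end{equation}
where $t\in\mathbb R$, $\phi\sim\phi+2\pi$, $|y|\le1$ and $x+y>0$. A constant
factor restores the unit of length. We write
\[
\rho^2=(x^2-1)(1-y^2),\qquad z=1+xy,\qquad R=x+y,\qquad c=z/R,
\]
so that $\rho^2+z^2=R^2$ and $\rho^2+(z-2)^2=(x-y)^2$.

The metric functions are built from polynomials in an auxiliary variable $K$. For
a function of $K$ we put $\bar F(K)=\overline{F(\bar K)}$, and a prime denotes
$d/dK$. By \emph{axis data} we mean polynomials $n=K^N+n_1K^{N-1}+\cdots$ and
$m=K^N+m_1K^{N-1}+\cdots$ with no common zero such that
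\begin{equation}
n\bar m+\bar nm=2W,\qquad W=K^{2N-1}(K-2).
\label{W}
\end{equation}
Their only possible real zeros are $0$ and $2$. Let $e=n/m$. The data are
\emph{admissible} if
\begin{enumerate}
\item[(a)] $M=(m_1-n_1)/2$ is real,
\item[(b)] $m(2)=0$, and the residue $b$ of $e$ at $K=2$ is not real,
\item[(c)] $m(0)\ne0$.
\end{enumerate}
By (\ref{W}) the pole in (b) is simple and $\re b>0$. Also $N\ge2$, since $N=1$
would give $b=-2M$. Admissibility is assumed in Sections 2 and 3.

Let $\equiv$ denote congruence modulo $W$, that is, equality of the values at
$K=2$ and of the Taylor coefficients up to order $2N-2$ at $K=0$. Define $r$ and
$u$ modulo $W$ by
\[
r^2=(K-z)^2+\rho^2,\quad r(0)=x+y,\quad r(2)=x-y,\qquad
mu\equiv\bar m,\quad nu\equiv-\bar n .
\]
The last two conditions are compatible by (\ref{W}), and $u\bar u\equiv1$. We
determine polynomials $p=p_0K^N+p_1K^{N-1}+\cdots$ and
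$q=q_0K^{N-1}+q_1K^{N-2}+\cdots$ from the $2N+1$ linear equations
\begin{equation}
p\equiv urq,\qquad p_0+q_0=1.
\label{lin}
\end{equation}
The congruence is equivalent to
\begin{equation}
mp-\bar mrq\equiv0,\qquad np+\bar nrq\equiv0 .
\label{lin2}
\end{equation}
The determinant $D$ of (\ref{lin}) is a polynomial in $x$, $y$ and $1/R$.

For large $R$, use the unknowns $p$ and $\hat q=Rq$. Since
$r/R=(1-2cK/R+K^2/R^2)^{1/2}$, the system is then analytic in $(1/R,c)$. At $1/R=0$
it reads $p\equiv u\hat q$, $p_0=1$. For a solution with $p_0=0$, the polynomials
$mp-\bar m\hat q$ and $np+\bar n\hat q$ would be multiples of $W$ of degree less
than $2N$. They would vanish, and (\ref{W}) would give $p=\hat q=0$. The limiting
system is therefore invertible, and we normalize $D$ by $D/R^N\to1$.

With $w_0=2\im(p_1+q_1-zq_0)$ and $\omega_0=2\im m_1$, the functions in (\ref{g})
are
\begin{equation}
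\begin{gathered}
\E=p_0-q_0,\qquad f=\re\E,\qquad w=w_0+\omega_0f,\\
L=\frac{\rho^2-w^2}{f},\qquad \Omega=\frac{|D|^2}{R^{2N-2}} .
\end{gathered}
\label{fun}
\end{equation}
They are rational in $x$ and $y$, and $\det g=-\Omega^2$. We let $(x,y)$ range
over the component $\mathcal U$ of $\{R>0,\ |y|\le1,\ D\ne0\}$ which contains the
points of large $R$.

A simple admissible example is
\begin{equation}
n=K(K-2+2i),\qquad m=(K-2)(K+2+2i),
\label{ex}
\end{equation}
with $M=1$ and $b=(2+4i)/5$. Here $u(2)=1$, and
$u=-i+K/2-(1-i)K^2/8+\cdots$ near $K=0$. Solving (\ref{lin}) gives
$D=\Lambda+\Gamma$ and $\E=(\Lambda-\Gamma)/D$, where
\begin{align*}
\Lambda&=R^2-(1-2i)(Ry-2c^2)+2i-4cy-2(1+i)\,y\,(1-c^2)/R,\\
\Gamma&=R-2(1-i)y-4ic+2(1+i)(1-c^2)/R .
\end{align*}

\medskip
\emph{The metric is Ricci flat.} By analyticity it suffices to check this for
large $R$ and $\rho>0$. There $D\ne0$, $f>0$, and (\ref{g}) has the
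Weyl--Papapetrou form
\[
ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\rho^2d\phi^2+h\,(d\rho^2+dz^2).
\]
Here $\omega=w/f$ and $h=\Omega/(x^2-y^2)=|D|^2/|W(\zeta)|$, with
$\zeta=z+i\rho$. Put $\eta=z-i\rho$, $A=\E_\zeta/2f$ and $B=\bar\E_\zeta/2f$. The
vacuum equations reduce to the Ernst equation and two quadratures \cite{Ernst}:
\begin{equation}
A_\eta=(\bar B-\bar A)A+\frac{A-\bar B}{4i\rho},\quad
\omega_\zeta=-\frac{\rho(A-B)}f,\quad
\partial_\zeta\ln(fh)=4i\rho AB .
\label{vac}
\end{equation}

The polynomial $p\bar p-r^2q\bar q$ is a multiple of $W$, and its coefficient of
$K^{2N}$ is $|p_0|^2-|q_0|^2=f$. Hence
\begin{equation}
p\bar p-r^2q\bar q=fW .
\label{pell}
\end{equation}
Since $r^2=(K-\zeta)(K-\eta)$, it follows that $p(\zeta)\bar p(\zeta)\ne0$.
Conjugating and differentiating the congruence in (\ref{lin}), we see that it is
also solved by $(r^2\bar q,\bar p)$ and by
$\bigl(p_\zeta,\,q_\zeta-\frac{q}{2(K-\zeta)}\bigr)$. Add to the second of these
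the first multiplied by $A_0/(K-\zeta)$, where $A_0=q(\zeta)/2\bar p(\zeta)$. The
pole cancels. The sum consists of polynomials of degrees at most $N$ and $N-1$
whose top coefficients add up to $A_0$, so it equals $A_0(p,q)$. The difference of
the top coefficients gives $\E_\zeta=2fA_0$. Thus
\begin{equation}
\Bigl(p_\zeta,\ q_\zeta-\frac q{2(K-\zeta)}\Bigr)
=A\Bigl[(p,q)-\frac{(r^2\bar q,\bar p)}{K-\zeta}\Bigr],\qquad
A=\frac{q(\zeta)}{2\bar p(\zeta)} .
\label{lax}
\end{equation}
The same holds with $(p,q)$ and $(\bar p,\bar q)$ exchanged and $B$ in place of
$A$. Both formulas also hold with $\zeta,A,B$ replaced by $\eta,\bar B,\bar A$. At
$K=\zeta$ the latter give
\[
q_\eta=\bar Bq+\frac{q-2\bar B\bar p}{4i\rho},\qquad \bar p_\eta=\bar A\bar p ,
\]
and differentiating $A=q(\zeta)/2\bar p(\zeta)$ yields the first equation of
(\ref{vac}).

For large $K$ take the branch $r=K-z+\rho^2/2K+\cdots$ and expand
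$F=p+rq=K^N+sK^{N-1}+\cdots$. Then $w_0=2\im s$. By (\ref{lax}),
$F_\zeta=A[F-r\bar F/(K-\zeta)]$, so $s_\zeta=iA(w_0-\rho)$. Likewise
$\bar s_\zeta=-iB(w_0+\rho)$. Hence $w_{0,\zeta}=(A+B)w_0-\rho(A-B)$. As
$f_\zeta=(A+B)f$, this is the second equation of (\ref{vac}).

For the third, let $T(P,Q)=(P-urQ \bmod W,\ P_0+Q_0)$ be the linear map in
(\ref{lin}). Applying $T$ to both sides verifies that
\[
T^{-1}T_\zeta(P,Q)=\Bigl(0,\frac{-Q}{2(K-\zeta)}\Bigr)
+\frac{Q(\zeta)}{2\bar p(\zeta)}
\Bigl[\frac{(r^2\bar q,\bar p)}{K-\zeta}-(p,q)\Bigr].
\]
The second component is the sum of $-(Q-Q(\zeta))/2(K-\zeta)$, which lowers the
degree and has no trace, and a map of rank one. Taking the trace, and
differentiating (\ref{pell}) in $K$, we obtain at $K=\zeta$
\begin{equation}
\frac{D_\zeta}D=\frac{\bar p'}{2\bar p}-A,\qquad
\frac{\bar D_\zeta}{\bar D}=\frac{p'}{2p}-B,\qquad
\frac{p'}p+\frac{\bar p'}{\bar p}=\frac{W'}W+8i\rho AB .
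\label{tr}
\end{equation}
These give $\partial_\zeta\ln h=4i\rho AB-A-B$, which completes (\ref{vac}).

\medskip
\emph{The metric is regular where $f=0$.} When $D\ne0$ the congruence has a unique
solution $(p^*,q^*)$ of degrees $N+1$ and $N$, with $p^*$ monic and
$p^*+rq^*=s^*K^{N-1}+\cdots$. Indeed, the homogeneous version of this problem is
that of (\ref{lin}). Comparison of the top coefficients shows that
\begin{equation}
(r^2\bar q,\bar p)-(K-z-iw_0)(p,q)=-f\,(p^*,q^*),\qquad p^*q-pq^*=W .
\label{star}
\end{equation}
Thus $r\bar F-(K-z-iw_0)F=-fs^*K^{N-1}+\cdots$. The real part of this coefficient
gives $\rho^2-w_0^2=-2f\re s^*$. Therefore
$L=-2\re s^*-2\omega_0w_0-\omega_0^2f$ is analytic on $\mathcal U$.

\medskip
\emph{The system can be solved explicitly on $\rho=0$.} On $y=1$, $x\ne1$, we have
$r\equiv z-K$ with $z\ne0,2$. Then (\ref{lin2}) says
\[
mp+\bar m(K-z)q=(p_0+q_0)W,\qquad np-\bar n(K-z)q=(p_0-q_0)W .
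\]
If $p_0+q_0=0$, setting $K=z$ gives $p(z)=0$ and $p_0-q_0=0$, whence $p=q=0$. So
$D\ne0$, and the solution is
\[
2p=\bar n+e(z)\bar m,\qquad 2(K-z)q=n-e(z)m .
\]
It has $s=\re n_1-ie(z)\im m_1$, and therefore
\begin{equation}
\E=e(z),\qquad f=W(z)/|m(z)|^2,\qquad w=0 .
\label{axis}
\end{equation}

On $y=-1$ we have $r\equiv K-z$. This amounts to replacing $u$ by $-u$, that is,
to exchanging $n$ and $m$. Hence $D\ne0$, $\E=1/e(z)$, $f>0$, and
$w=2f\im(m_1-n_1)$, which vanishes by (a).

On the segment $x=1$, $|y|<1$, we have $r=z-K$ near $K=0$, but $r(2)=2-z$. Only
the sign of $u(2)$ is reversed. This is where (b) is used. Put
\[
\tilde n=n+\frac{i\lambda\,m}{K-2},\qquad \lambda=-\frac{|b|^2}{\im b}.
\]
Then $(\tilde n,m)$ are again axis data, and the residue of $\tilde n/m$ is
$\tilde b=b+i\lambda$. The ratio $\tilde n(2)/n(2)=\tilde b/b$ is nonzero and purely
imaginary, so the new data have the opposite $u(2)$. Near $K=0$ they have the same
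$u=\bar m/m$. The derivation of (\ref{axis}) used only the definition of axis
data, and $m$ is unchanged. Hence on this segment $D\ne0$ and
\begin{equation}
\E=\tilde n(z)/m(z),\qquad f=W(z)/|m(z)|^2<0,\qquad w=0 .
\label{hor}
\end{equation}

Finally, $D\ne0$ for $|x|<1$, $|y|<1$, $R>0$. A solution with $p_0+q_0=0$ obeys
$p\bar p=r^2q\bar q$, as in (\ref{pell}). Since $\rho^2<0$, the factor $r^2$ is
negative on a real interval, and this forces $p=q=0$.

\medskip
\emph{The spacetime is axially symmetric with a regular axis.} By the last
equation of (\ref{vac}), $fh$ is constant on each of the half-lines $y=\pm1$,
$x>1$, and on the segment $x=1$. It tends to $1$ at infinity. So $f\Omega=x^2-1$ on
$y=\pm1$, and this rational identity persists on $y=1$, $|x|<1$. Thus $w=0$ and
$L/(1-y^2)=\Omega$ on $y=\pm1$. These are the conditions for (\ref{g}) to be
analytic in the coordinates $\sqrt{1-y^2}\,(\cos\phi,\sin\phi)$. The Killing vector
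$\partial_\phi$ vanishes there, with no conical defect and no Misner string. This
proves (i).

\medskip
\emph{The spacetime is asymptotically flat.} The functions $\E$, $w$ and $fh$ are
analytic in $(1/R,c)$ for large $R$. At $1/R=0$ the solution $(p,\hat q)$ does not
depend on $c$, and $\hat q_0=M$ by (\ref{axis}). As $M$ is real, $w$ is also
independent of $c$ there. The values on the axis and (\ref{vac}) then give
\begin{gather*}
\E=1-2M/R+O(R^{-2}),\qquad w=(1-c^2)\,O(R^{-1}),\\
fh=1+(1-c^2)\,O(R^{-2}),
\end{gather*}
with remainders analytic in $(1/R,c)$. In the coordinates
$(t,\rho\cos\phi,\rho\sin\phi,z)$ the metric is Minkowskian up to $O(R^{-1})$, and
its $j$th derivatives are $O(R^{-1-j})$, uniformly in direction. The ADM mass is
$M$. This proves (ii).

\medskip
\emph{There is a naked curvature singularity at $x=y=1$.} The axis $y=1$ is a
totally geodesic surface with metric $-f\,dt^2+dz^2/f$ and curvature $-f_{zz}/2$.
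By rotational symmetry, $\Psi_2$ is the only nonzero Weyl scalar there in a tetrad
adapted to the axis, and $|\re\Psi_2|=|f_{zz}|/4$. By (\ref{axis}),
\begin{equation}
\bigl|C_{\alpha\beta\gamma\delta}
(C^{\alpha\beta\gamma\delta}+i\,{}^*C^{\alpha\beta\gamma\delta})\bigr|
=48|\Psi_2|^2\ \ge\ 3f_{zz}^2\sim\frac{12(\re b)^2}{(z-2)^6}
\end{equation}
as $z\to2$. The null geodesics $dt=\pm dz/f$ along the axis have affine parameter
$z$ and join the singularity to infinity. This proves (iii).

This zero of $D$ is isolated. Indeed, $fh=1$ gives $|D|=|m(z)|$ on $y=1$. The
function $D\E$, which is analytic for $R>0$ by Cramer's rule, therefore has
modulus $|n(2)|\neq0$ at $x=y=1$. By (\ref{axis}) and (\ref{hor}),
\[
1/\E=(x-1)/b+(y-1)/\tilde b+\cdots,
\]
and $\tilde b/b$ is not real. Consequently $\mathcal U$ contains the segment $x=1$,
$|y|<1$, and all points with $x<1$. Its part with $x>1$ is connected.

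Any other zero of $D$ on the boundary of $\mathcal U$ has $\rho>0$, and it too is a
curvature singularity. Approach it along a curve of finite coordinate length in the
totally geodesic surface of constant $t$ and $\phi$. Then $h\to0$ and the proper
length is finite. Suppose that the curvature were bounded in a parallel frame. The
Killing transport equations would bound both Killing vectors and their covariant
derivatives, and hence $f_\zeta$, $w_\zeta$ and $L_\zeta$. But (\ref{vac}) implies
\begin{equation}
i\rho\,\partial_\zeta\ln h=f_\zeta L_\zeta+w_\zeta^2 ,
\label{hh}
\end{equation}
so $\ln h$ would be bounded, a contradiction.

\medskip
\emph{Near $x=1$ the metric has the Misner form.} On this segment $fh$ is a
negative constant, say $-k^2$. Substituting
$\phi=\psi+\frac k2\ln\bigl|\frac{x-1}{x+1}\bigr|$ in (\ref{g}) gives
\begin{align}
ds^2={}&\frac{1-y^2}{f}\Bigl[2k\,dx\,d\psi+(x^2-1)\,d\psi^2\Bigr]
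-f\Bigl(dt-\omega\,d\psi-\frac{k\omega\,dx}{x^2-1}\Bigr)^2\nonumber\\
&+\frac{\Omega+k^2(1-y^2)/f}{x^2-1}\,dx^2+\frac{\Omega\,dy^2}{1-y^2}.
\label{mis}
\end{align}
Both $\omega$ and $\Omega+k^2(1-y^2)/f$ vanish at $x=1$. So (\ref{mis}) is analytic
there, with determinant $-\Omega^2\ne0$. Since $f<0$, its first term has the same
structure as Misner's metric $-2\,dT\,dX-T\,dX^2$.

We take $\M$ to be the set of $(t,x,y,\psi)\in\mathbb R^2\times S^2$ with
$(x,y)\in\mathcal U$. Its parts $x<1$, $x=1$ and $x>1$ are $\M_-$, $\mathcal H$ and
$\M_+$. We do not study extensions through $x+y=0$.

\section{Formation of CTCs and the cosmic time machine}

The circles of constant $t$, $x$ and $y$ have the line element $L\,d\psi^2$. Off the
axis in $\M_-$ we have $fL=\rho^2-w^2<0$. So $f$ keeps the negative sign it has on
$\mathcal H$, and $L>0$. The $(t,\phi)$ block of (\ref{g}) is positive definite
there, and $\M_-$ is a cylindrical gravitational wave. By (\ref{hor}), $L$ changes
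sign at $x=1$. The circles are spacelike in $\M_-$, null on $\mathcal H$, and
timelike just beyond it. Moreover
\[
g^{xx}=(x^2-1)/\Omega ,
\]
so $x$ is a time function on $\M_-$ and $\mathcal H$ is a null hypersurface. The
null circles are its generators, and hence are closed null geodesics.

\medskip
\emph{The spacetime is time orientable.} This needs proof, because $\M_+$ may
contain loops around singularities. Off the axis in $\M_+$ consider
\[
\mathbf v=\frac{D}{\sqrt{W(\zeta)}}
\Bigl[(ip^*+\omega_0p)\,\partial_t+p\,\partial_\phi\Bigr]_{K=\zeta}.
\]
The square root is single valued for $\rho>0$. By (\ref{star}), $\mathbf v$ never
vanishes. Where $f\neq0$ it equals $Z/f$ times the real null vector
$(w-\rho)\partial_t+f\partial_\phi$, with $Z=Dp(\zeta)/\sqrt{W(\zeta)}$. Equations
(\ref{lax}) and (\ref{tr}) give
\[
\partial_\zeta\ln Z=\partial_\zeta\ln\bar Z=p'(\zeta)/2p(\zeta),
\]
so the phase of $Z$ is constant for large $R$. By analyticity, a constant multiple
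of $\mathbf v$ is real and null throughout. The resulting time orientation extends
over the axis, which has codimension two. Since $\mathcal H$ is connected, we can
match it to the orientation of $\M_-$ in which $x$ increases to the future.

\medskip
\emph{The CTCs develop from a complete, regular initial hypersurface.} In $\M_-$
put $x=\cos\tau$ and $y=\cos\theta$, with $\tau>0$, $\theta\ge0$ and
$\tau+\theta<\pi$. The last term of (\ref{g}) becomes $\Omega(-d\tau^2+d\theta^2)$,
and $\tau$ decreases to the future. Causal curves obey
\begin{equation}
|d\theta|\le|d\tau|,\qquad |dt|\le|\Omega L/\rho^2|^{1/2}\,|d\tau| .
\label{cone}
\end{equation}
The function $L/\rho^2$ is analytic on $\mathcal U$, because $w=0$ and $f\ne0$ on
$\rho=0$.

On $\mathcal H$ we have $\Omega=k^2(1-y^2)/|f|$. By (\ref{hor}) and (c), this is
asymptotic to a positive multiple of $(\pi-\theta)^{4-4N}$ as $\theta\to\pi$. Choose
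a smooth function $\tau_0(\theta)>0$ on $[0,\pi)$ which is constant near $0$ and has
$|d\tau_0/d\theta|\le\frac12$. Let it tend to zero at $\pi$ so fast that
$\Omega(\tau_0(\theta),\theta)\ge\frac12\Omega(0,\theta)$ near $\pi$. Then
$\tau_0\le(\pi-\theta)/2$, and
\[
S=\{\tau=\tau_0(\theta)\}
\]
is a smooth spacelike hypersurface, closed in $\M$. It is the product of the $t$
line and an open disc, so $S\cong\mathbb R^3$. As $N\ge2$, the integral
$\int\sqrt\Omega\,d\theta$ along $S$ diverges at $\pi$. A curve of finite length in
$S$ therefore has $\theta$ bounded away from $\pi$, and then $t$ is bounded as well.
Hence $S$ is complete.

By (\ref{cone}), $\tau-\tau_0(\theta)$ strictly decreases along future-directed
causal curves in $\M_-$, and $\tau+\theta$ does not increase. Suppose that such a
curve is inextendible in $\M_-$. At its future end $\tau\to0$, with $\theta$ tending
to a limit below $\pi$. At its past end $\tau+\theta\to\pi$, with $\tau$ tending to a
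positive limit. So $\tau-\tau_0(\theta)$ changes sign exactly once, and $S$ is a
Cauchy surface of $\M_-$.

No future-directed causal curve can enter $\M_-$ from $x\ge1$, since $x$ increases
along it in $\M_-$. Thus $S$ is acausal in $\M$. Every point outside $\M_-$ lies on a
closed causal curve that misses $S$, as shown above for $\mathcal H$ and below for
$\M_+$. The domain of dependence of $S$ is therefore exactly $\M_-$, and
$\mathcal H$ is both its future Cauchy horizon and the chronology horizon.

Now take a generator of $\mathcal H$ at $\theta=\theta_1$, and points of $\M_-$ close
to it. Until they meet $S$, the past-directed causal curves from these points satisfy
\[
0\le\tau\le\tau_0(\theta),\qquad \theta+\tau\ge\theta_1/2,\qquad
\theta-\tau\le(\theta_1+\pi)/2 .
\]
These inequalities define a compact subset of $\mathcal U$, so by (\ref{cone}) the
change in $t$ is uniformly bounded. The generator thus lies in the closure of the
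future development of a compact subset of $S$. In Ori's terminology \cite{Ori2} the
time machine is compactly constructed. This proves (iv). The horizon is not compactly
generated, so Hawking's theorem \cite{Haw} does not apply.

\medskip
\emph{The CTCs reach infinity.} We use Carter's argument \cite{Car}. Off the axis in
$\M_+$, the orbits of the two Killing vectors are flat Lorentzian cylinders. Any path
in the $(x,y)$ plane then lifts to a future-directed timelike curve with a prescribed
initial or final point: one adds to its tangent a large future-directed timelike
vector along the orbits. Fix an orbit on which $L<0$. Any point of this orbit can be
joined to any other by a future-directed timelike curve, because
$\Delta t\,\partial_t+(\Delta\phi+2\pi j)\partial_\phi$ is future timelike for a large
integer $j$ of the right sign.

By passing through this orbit, one can travel from any off-axis point of $\M_+$ to any
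other. Points of the axis have off-axis points in their chronological past and future.
This proves (v). Arbitrarily distant observers lie on CTCs, and the spacetime is a
cosmic time machine in the sense of \cite{Fel}.

\section{Cosmic time machines close to Kerr}

It remains to show that the admissible data are plentiful. To axis data we attach
$(\nu,\mu)=(n,m)/\sqrt W$, where $\sqrt W\sim K^N$ is cut along $[0,2]$. Then
\begin{equation}
\nu\bar\mu+\bar\nu\mu=2,\qquad \nu(\infty)=\mu(\infty)=1 .
\label{nm}
\end{equation}
For $\epsilon>0$ let $V_\epsilon$ be the set $|K|+|K-2|\ge2+\epsilon$, including
$\infty$.

\medskip
\emph{Let $(\nu_*,\mu_*)$ be holomorphic near $V_\epsilon$ and satisfy (\ref{nm}), with
$\nu_*/\mu_*=1-2M/K+\cdots$ and $M$ real. For every $\ell\ge1$ there are admissible
data whose $(\nu,\mu)$ agree with $(\nu_*,\mu_*)$ through order $K^{-\ell}$ and are as
close to them as we please, uniformly on $V_\epsilon$.}

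To prove this, call $F$ real if $\bar F=F$. Define a real matrix $G$ by
$G\binom1i=\binom{\nu}{i\mu}$. Then (\ref{nm}) says that $\det G=1$ and $G(\infty)=I$.
Let $G_0$ belong to the Kerr--NUT data $(K+i,\,K-2)$, which satisfy (b) and (c), and put
$H=G_*G_0^{-1}$.

In the variable $v$ given by $K=1+(v+v^{-1})/2$, the set $V_\epsilon$ is a disc about
$v=0$. We write $H(v)$ as the product of the matrices
$H(jv/j_0)\,H((j-1)v/j_0)^{-1}$, $j=j_0,\dots,1$. For large $j_0$ each of them is
uniformly close to $I$. The nilpotent matrices
\[
E_\sigma=\begin{pmatrix}\sigma&-\sigma^2\\1&-\sigma\end{pmatrix},\qquad\sigma=1,2,3,
\]
form a basis of $\mathfrak{sl}_2$. By the inverse function theorem, each factor is
$(I+\alpha_1E_1)(I+\alpha_2E_2)(I+\alpha_3E_3)$. The functions $\alpha_\sigma$ are real,
holomorphic near $V_\epsilon$, and zero at $K=\infty$.

Apply Runge's theorem in the variable $1/K$ to each $\alpha/(1-2/K)^2$. We may take the
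approximating polynomial to be real. Its coefficients through order $\ell$ can be made
exact by a correction which is small by Cauchy's estimates. If it is zero, we add a
small term of higher order. In this way each $\alpha$ is replaced by a nonzero real
polynomial in $1/K$, of some degree $d$, which vanishes to second order at $K=2$.

Starting from $(K+i,K-2)$, apply the modified factors one after another:
\[
\binom n{im}\ \longmapsto\
K^d\left[\binom n{im}+\alpha\,(n-i\sigma m)\binom\sigma1\right].
\]
Each step gives monic polynomials satisfying (\ref{W}), with $N$ increased by $d$. It
preserves $m(2)=0$ and the residue $b$. If $n(0)\ne i\sigma m(0)$ before the step, then
afterwards $m(0)\ne0$ and $n(0)=i\sigma m(0)$. Initially $n(0)=-\frac i2m(0)$, and
consecutive factors have different $\sigma$, so (c) holds at every step. No common zero
arises, since it would have to be $0$ or $2$. The final data approximate
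$(\nu_*,\mu_*)$ as required, and they satisfy (a) because $\ell\ge1$.

\medskip
\emph{Any finite number of multipole moments can be prescribed.} The function
$R(1-\E)/(1+\E)=\hat q_0/p_0$ depends only on $r/R$. It is therefore analytic at
infinity in inverted Cartesian coordinates, and the Geroch--Hansen moments are defined.
Write $(1-e)/(1+e)=\sum_j\beta_jK^{-j-1}$. By Fodor, Hoenselaers and Perj\'es
\cite{FHP}, the $j$th complex moment is $\beta_j$ plus a polynomial in the lower
coefficients and their conjugates.

Prescribing finitely many moments, with real monopole $M$, thus amounts to prescribing
an initial part $e_*=1-2M/K+\cdots$ of the expansion of $e$. We apply the statement
above to $\mu_*=[(e_*+\bar e_*)/2]^{-1/2}$ and $\nu_*=e_*\mu_*$, with $\epsilon$ large.

\medskip
\emph{Every subextremal Kerr exterior is a limit of the family.} In units with
$M^2-a^2=1$, take the axis data
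\[
n_*=K-1-M+ia,\qquad m_*=K-1+M+ia .
\]
They are not admissible, but (\ref{lin}) and (\ref{fun}) still apply and give
\[
D=M+x+iay,\qquad \E=1-\frac{2M}D,\qquad w=-\frac{2Ma(M+x)(1-y^2)}{|D|^2}.
\]
This is the Kerr metric with Boyer--Lindquist radius $M+x$. Its exterior is $x>1$.

Fix $\epsilon>0$ and let $x\ge1+\epsilon$. Since $|\zeta|+|\zeta-2|=2x$, the function
$\hat r=r/R$ is holomorphic and nonzero on and inside the ellipse $\partial V_\epsilon$.
Put $P=p/\sqrt W$ and $Q=Rq/\sqrt W$. By (\ref{lin2}), these solve the following
problem. They belong to the Hardy space $H^2$ of $V_\epsilon$, with $Q(\infty)=0$ and
\[
P(\infty)+R^{-1}\lim_{K\to\infty}KQ=1,
\]
and the functions
\[
X=\mu P-\bar\mu\hat rQ,\qquad Y=\nu P+\bar\nu\hat rQ
\]
extend holomorphically inside the ellipse. Conversely,
$2\sqrt WP=\bar nX+\bar mY$ and $2\hat r\sqrt WQ=mY-nX$. So for any solution,
$\sqrt WP$ and $\sqrt WQ/R$ are entire. By their growth they are polynomials solving
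(\ref{lin}). The homogeneous problems correspond in the same way. The advantage of this
form is that $N$ no longer appears.

Write the problem as $\mathcal T(P,Q)=(0,0,1)$. The first two components are the Cauchy
projections of $X$ and $Y$ onto the functions holomorphic in $V_\epsilon$ and zero at
infinity, and the third is the normalization. Up to finite-dimensional modifications,
$\mathcal T$ is a Toeplitz operator whose matrix symbol is continuous and has
determinant $2\hat r\ne0$. Such operators are Fredholm \cite{CG}.

For the Kerr data $\mathcal T$ is injective, because $D\ne0$ and the limiting system at
$1/R=0$ is invertible. It is therefore bounded below. It depends analytically on
$(1/x,y)$, so the bound is uniform on a complex neighbourhood of the compact set
$0\le1/x\le1/(1+\epsilon)$, $|y|\le1$.

Now take admissible data with $(\nu_j,\mu_j)\to(\nu_*,\mu_*)$ on $V_\epsilon$. Then
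$\mathcal T_j\to\mathcal T$ in norm, uniformly on that neighbourhood. For large $j$ the
operators $\mathcal T_j$ are uniformly bounded below. Hence $D_j$ has no zero in
$x\ge1+\epsilon$, and $(P_j,Q_j)\to(P,Q)$ uniformly. The functions
$p^*/\sqrt W-K$ and $R(q^*/\sqrt W+1)$ solve the same equation with a convergent
right-hand side, so they converge locally uniformly too.

The quantities $\E$, $\im s$, $s^*$ and $\omega_0$ are read off from Laurent
coefficients at $K=\infty$ of these functions and of $\mu$. By Cauchy's estimates, $f$,
$w$ and $L$ converge with all derivatives in $(x,y)$ on compact sets. So does $\Omega$.
Near the axis this follows by integrating the last equation of (\ref{vac}) from $fh=1$,
and elsewhere by integrating (\ref{hh}). A diagonal sequence with $\epsilon\to0$
completes the proof of (vi).

Thus a cosmic time machine can share any finite number of multipole moments with a
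given subextremal Kerr black hole, while its singularities and its chronology horizon
are confined to $x<1+\epsilon$. Geodesic segments in a compact part of the Kerr exterior
are reproduced to any desired accuracy. Lensing or orbital measurements of finite
precision which probe only such a region cannot exclude all of these spacetimes.

\end{document}
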